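\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\Lie}{\pounds}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\begin{center}
{\Large\bf Hamiltonian dynamics of Lovelock black holes\\[4pt] without symmetry}\\[12pt]
Claude. Autonomous unpublished manuscript\\[16pt]
{\bf Abstract}
\end{center}
\begin{quote}
We carry out the Hamiltonian reduction of Lovelock gravity in $n\ge5$ dimensions, in vacuum or with a charged scalar field, with no symmetry assumption and no expansion in the couplings. Near any smooth asymptotically flat solution of the constraints at which the Legendre transformation is invertible, we construct canonical variables in which the constraints are abelian and solved for momenta. The reduced action has a constant symplectic form and a real analytic Hamiltonian, and its equations of motion are equivalent to the full field equations in the corresponding gauge. For a spherical black hole the hypothesis is the absence of ghosts, which holds for every mass in Gauss-Bonnet gravity with positive coupling. The reduced action of Kunstatter, Maeda and Taves is then the restriction of ours to a two-dimensional subspace, and the nonspherical modes enter the mass through a convergent power series.
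\end{quote}

\tableofcontents

\section{Introduction}

A canonical description of black holes starts from their physical degrees of freedom and the Hamiltonian that governs them. To find these one has to solve the constraints of the gravitational field. For the Schwarzschild black hole this was done by Kucha\v{r}~\cite{K94}, who showed that a single canonical pair survives: the mass $m$, and the difference $p_m$ between the Killing times at the two ends of a spatial slice.

In higher dimensions the same question arises for Lovelock gravity~\cite{L71}, the general metric theory with second-order field equations. It was answered for five-dimensional Gauss-Bonnet gravity by Louko, Simon and Winters-Hilt~\cite{LSW}, and for all Lovelock theories by Kunstatter, Maeda and Taves~\cite{KMT}. With the generalized Misner-Sharp mass~\cite{MWR} as a canonical variable, they reduced the spherically symmetric vacuum action to
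\begin{equation}
I=\int dt\,\bigl[p_m\dot m-(N_++N_-)m\bigr],\label{KMTaction}
\end{equation}
where $N_\pm$ are the lapses at the two ends. (Our sign for $N_-$ is opposite to theirs.) They also obtained reduced equations for a spherical charged scalar field. Later work has enlarged the class of two-dimensional theories under study~\cite{KMT16,B26}, but it keeps the symmetry, and so contains neither gravitational waves nor rotation.

Much less is known without symmetry. Teitelboim and Zanelli~\cite{TZ} wrote down the constraints (see also~\cite{GJMO}), but, as noted in~\cite{KMT}, they did not parametrize the physical phase space. Deser and Franklin~\cite{DF} analysed weak fields. Lachaume~\cite{La} solved the constraints for certain conformally flat, time-symmetric data on compact manifolds, and Kov\'acs~\cite{Ko} constructed asymptotically flat data in a related scalar-tensor theory at weak coupling.

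General relativity is better understood. The reduction around flat space goes back to Arnowitt, Deser and Misner (ADM)~\cite{ADM}, and the form of the constraints that we aim for is due to Kucha\v{r}~\cite{K72}; see also~\cite{HK}. The solutions of the constraints are known to form a manifold~\cite{M75,AMM,CD,B05}. Around the four-dimensional Schwarzschild black hole, Neuser and Thiemann~\cite{NT} compute a reduced Hamiltonian order by order in the nonspherical modes.

Two features of Lovelock gravity prevent a direct use of these methods. First, the momentum contains the spatial curvature, so the Legendre transformation loses a derivative in the function spaces used for general relativity. Second, the Hamiltonian constraint is fully nonlinear, and at fixed momentum it need not be elliptic. We shall see that ellipticity already fails on some slices of a Gauss-Bonnet black hole.

In this paper we overcome both difficulties and remove the symmetry assumption from the reduction of~\cite{KMT}. The first is met by giving the momentum two derivatives fewer than the metric. For the second, we observe that the gauge generators, acting on the metric and the extrinsic curvature, have the same leading part in all Lovelock theories. They can therefore be inverted using Laplacians alone, and symplectic duality then inverts the linearized constraints. To our knowledge this gives the first nonlinear reduction of Lovelock gravity at finite coupling without symmetry. The splitting into gauge, constraint and physical directions follows Moncrief~\cite{M75}. The use of linear gauge conditions to obtain exact canonical coordinates follows~\cite{ADM,AMM}, and the treatment of the boundary term follows~\cite{RT,B05}. The reduction is local in phase space: it holds near a given solution, which need not be close to flat space.

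Section~\ref{s:pre} sets up the action and the boundary conditions, and Section~\ref{s:gauge} analyses the gauge generators. The reduction is carried out in Section~\ref{s:can} and applied to black holes in Section~\ref{s:bh}. Section~\ref{s:con} contains our conclusions. Longer derivations and the estimates at infinity are given in the Appendices. We use the curvature conventions of~\cite{KMT} and units with $16\pi G_n=1$. Latin indices run over the $d:=n-1\ge4$ spatial dimensions.

\section{Preliminaries}\label{s:pre}

\subsection{Canonical action of Lovelock gravity}

We consider the action
\begin{align}
I&=\int d^nx\sqrt{-g}\,\Bigl[\sum_{p=1}^{[d/2]}\alpha_{(p)}{\cal L}_{(p)}-\frac12|{\cal D}\psi|^2-\frac14F_{\mu\nu}F^{\mu\nu}\Bigr],\\
{\cal L}_{(p)}&:=2^{-p}\,\delta^{\mu_1\nu_1\cdots\mu_p\nu_p}_{\rho_1\sigma_1\cdots\rho_p\sigma_p}{\cal R}_{\mu_1\nu_1}{}^{\rho_1\sigma_1}\cdots{\cal R}_{\mu_p\nu_p}{}^{\rho_p\sigma_p},
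\end{align}
with $\alpha_{(1)}=1$ and all other couplings arbitrary. Here $F=dA$, the charged scalar is $\psi=(\psi_1,\psi_2)$, and ${\cal D}\psi:=d\psi-eA\psi^\perp$ with $\psi^\perp:=(-\psi_2,\psi_1)$. The vacuum theory is obtained by deleting the matter variables throughout.

On $\mathbb{R}\times\Sigma$ we write
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+X^idt)(dx^j+X^jdt),\qquad K:=\frac{\dot h-\Lie_Xh}{2N},
\end{equation}
and $\lambda:=A_t$. The covariant derivative of $h$ is $D$. For symmetric spatial tensors we define
\begin{equation}
[k_1\cdots k_l]:=\delta^{i_1\cdots i_l}_{j_1\cdots j_l}(k_1)^{j_1}_{i_1}\cdots(k_l)^{j_l}_{i_l}.
\end{equation}
Inside a bracket, $\Rm$ denotes one half of the Riemann tensor of $h$ and fills two slots. All factors commute. For example, $[\Rm]$ is the scalar curvature and $[K^2]=(\tr K)^2-|K|^2$. By the Gauss equation the tangential part of the spacetime curvature is $\hat\Rm:=\Rm+K^2$. We put $\Phi(x):=\sum_p\alpha_{(p)}x^p$.

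The canonical variables are $z=(q,P_q)$, where $q=(h_{ij},A_i,\psi)$ and $P_q=(\pi^{ij},E^i,P_\psi)$. The multipliers are $\xi=(N,X,\lambda)$. The result of~\cite{TZ}, with the usual matter terms added, is that up to boundary terms
\begin{equation}
I=\int dt\int_\Sigma\bigl(P_q\cdot\dot q-\xi\cdot C\bigr),\qquad C=(H,H_i,H_A),
\end{equation}
where
\begin{align}
H&=-\sqrt h\,[\Phi(\hat\Rm)]+\frac{|P_\psi|^2+E^iE_i}{2\sqrt h}+\sqrt h\Bigl(\frac12|{\cal D}_i\psi|^2+\frac14F_{ij}F^{ij}\Bigr),\label{H}\\
H_i&=-2D_j\pi^j{}_i+P_\psi\cdot{\cal D}_i\psi+F_{ij}E^j,\\
H_A&=eP_\psi\cdot\psi^\perp-\partial_iE^i.\label{HA}
\end{align}
In $H$, the tensor $K$ is to be expressed in terms of $\pi$ by solving
\begin{equation}
\pi^{ij}k_{ij}=-\sqrt h\int_0^1d\sigma\,[\Phi'(\Rm+\sigma^2K^2)Kk]\qquad\text{for all }k.\label{pi}
\end{equation}

Since $\partial_\sigma\{\sigma\Phi'(\Rm+\sigma^2K^2)\}=\Phi'+2\sigma^2K^2\Phi''$, the variation of (\ref{pi}) is
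\begin{equation}
\delta\pi^{ij}k_{ij}=\sqrt h\,\G(\delta K,k)+(\mathbb{D}\,\delta h)^{ij}k_{ij},\qquad \G(k,k'):=-[\Phi'(\hat\Rm)kk'],\label{dpi}
\end{equation}
where $\mathbb{D}$ is a second-order differential operator. In general relativity $\G$ is the DeWitt metric. We call initial data \emph{regular} if the bilinear form $\G$ is nondegenerate at every point of $\Sigma$. This says that the Legendre transformation is locally invertible, or equivalently that $\Sigma$ is non-characteristic~\cite{CB88,RTW}. Equation~(\ref{pi}) may have several solutions $K$, and our results apply on each regular branch.

\subsection{Boundary condition and phase space}

Let $\Sigma$ be connected and without boundary. Outside a compact set it consists of one or more ends, finite in number, each a copy of $\mathbb{R}^d$ with a ball removed. Fix a smooth metric $\mathring h$ that is Euclidean on the ends, and a smooth positive function $r$ that equals the Euclidean radius there. For an integer $j\ge0$, the weighted Sobolev space $W^j_\beta$ has the norm
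\begin{equation}
\|f\|_{j,\beta}^2:=\sum_{i\le j}\int_\Sigma r^{2(i-\beta)-d}\,|\mathring D^if|^2,
\end{equation}
and $W^{-j}_{-d-\beta}$ is its dual under integration. Roughly speaking, fields in $W^j_\beta$ fall off faster than $r^\beta$. We choose
\begin{equation}
\tau:=\frac{d-1}2,\qquad\text{so that}\quad1<\tau<d-2.
\end{equation}
The upper bound admits a mass term of order $r^{2-d}$. Both bounds require $n\ge5$. For every integer $j$ we define
\begin{align}
\cP^j&:=W^j_{-\tau}\times W^{j-2}_{-\tau-1}&&\text{for }(\delta q,\delta P_q),\\
\cX^j&:=W^j_{1-\tau}\times W^{j+1}_{1-\tau}\times W^{j+1}_{1-\tau}&&\text{for }(N,X,\lambda),\\
\cY^j&:=W^{j-2}_{-\tau-2}\times W^{j-3}_{-\tau-2}\times W^{j-3}_{-\tau-2}&&\text{for }(H,H_i,H_A).
\end{align}
With this value of $\tau$, the pairings
\begin{equation}
\Omega(v,w):=\int_\Sigma(v_P\cdot w_q-v_q\cdot w_P),\qquad\langle\xi,\Pi\rangle:=\int_\Sigma\xi\cdot\Pi
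\end{equation}
identify $\cP^{2-j}$ with the dual of $\cP^j$, and $\cX^{2-j}$ with the dual of $\cY^j$. In particular the symplectic form $\Omega$ is finite on $\cP^j$ for $j\ge1$, with no parity conditions.

By a \emph{background} $z_0$ we mean any smooth regular solution of $C=0$ such that $h-\mathring h$, $A$, $\psi$ lie in $W^j_{-\tau}$ and $K$, $E$, $P_\psi$ lie in $W^j_{-\tau-1}$, for all $j$. We fix a background and an integer $s>d/2+4$. The phase space is a neighbourhood $\cU$ of $z_0$ in $z_0+\cP^s$, which we shall shrink finitely many times.

\subsection{Constraints and boundary terms}\label{s:bt}

The following facts are proved in Appendix~\ref{a:map}. Equation~(\ref{pi}) has a unique solution $K$ near the background value, and $C:\cU\to\cY^s$ is real analytic. Its derivative
\begin{equation}
L_z:=C'(z):\cP^j\to\cY^j\qquad(4-s\le j\le s)\label{Lz}
\end{equation}
is bounded and depends continuously on $z$ in operator norm. The Hamiltonian vector field $\Gamma_z\xi$ generated by the constraints is defined by
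\begin{equation}
\Omega(v,\Gamma_z\xi)=\langle\xi,L_zv\rangle\label{Gamma}
\end{equation}
for all $v$ of compact support. By duality, $\Gamma_z:\cX^j\to\cP^j$ is bounded and continuous in $z$ for $2-s\le j\le s-2$. At the background we write simply $L$ and $\Gamma$. These two operators are bounded for all $j$.

To include time translations we write $\xi=\xi_\infty+\eta$, with $\eta\in\cX^{s-2}$. The prescribed smooth field $\xi_\infty$ has constant Cartesian components $(N_\epsilon,X_\epsilon,\lambda_\epsilon)$ on each end $\epsilon$. The Hamiltonian is $\cH_\infty(z)+\langle\eta,C(z)\rangle$, where
\begin{align}
\cH_\infty(z)&:=\lim_{\rho\to\infty}\Bigl(\int_{r\le\rho}\xi_\infty\cdot C+\oint_{r=\rho}\mathbb{U}^idS_i\Bigr),\label{Hinf}\\
\mathbb{U}^i&:=N_\epsilon(\partial_jh_{ij}-\partial_ih_{jj})+2X_\epsilon^j\pi^{ij}+\lambda_\epsilon E^i.
\end{align}
This function is analytic on $\cU$, and
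\begin{equation}
\Gamma_z\xi_\infty\in\cP^{s-2},\qquad\cH_\infty'(z)v=\Omega(v,\Gamma_z\xi_\infty)\quad(v\in\cP^s).\label{dHinf}
\end{equation}
On the constraint surface $\cH_\infty=\sum_\epsilon(N_\epsilon M_\epsilon+X_\epsilon\cdot\mathbf{P}_\epsilon+\lambda_\epsilon Q_\epsilon)$, in terms of the ADM mass, momentum and charge of each end. The Hamilton equations are
\begin{equation}
\dot z=\Gamma_z(\xi_\infty+\eta),\qquad C(z)=0.\label{Heq}
\end{equation}
They are equivalent to the field equations wherever $N\ne0$.

\section{Gauge generators and gauge conditions}\label{s:gauge}

\subsection{Universal form of the generators}

The momentum component of $\Gamma_z\xi$ is complicated. It simplifies when we trade $\delta\pi$ for $\delta K$ by means of (\ref{dpi}). As shown in Appendix~\ref{a:gen}, for smooth $z$ the variation $\Gamma_z\xi$ satisfies
\begin{align}
\delta h_{ij}&=2NK_{ij}+\Lie_Xh_{ij},\label{g1}\\
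\delta K_{ij}&=D_iD_jN+N{\cal Q}_{ij}+\Lie_XK_{ij},\label{g2}\\
\delta A_i&=\partial_i\lambda+NE_i/\sqrt h+X^jF_{ji}.\label{g3}
\end{align}
The tensor ${\cal Q}$ depends on $z$ but not on $\xi$, and at the background it lies in $W^j_{-\tau-2}$ for all $j$. The couplings enter these equations only through ${\cal Q}$. We also show there that the constraints are first class:
\begin{equation}
L_z\Gamma_z(\xi_\infty+\eta)=0\qquad\text{if }z\in\cU\text{ and }C(z)=0.\label{first}
\end{equation}
In particular $L\Gamma=0$ on every $\cX^j$.

One consequence of (\ref{g1})--(\ref{g3}), proved in Appendix~\ref{a:kid}, is the following.
\begin{quote}
(U) A smooth solution of $\Gamma\xi=0$ that belongs to $\cX^2$ on at least one end vanishes identically.
\end{quote}

\subsection{Inversion of the generators}\label{s:inv}

We now construct an operator $J$ such that
\begin{equation}
J:\cP^j\to\cX^j\ \text{ is bounded and }\ J\Gamma=1,\qquad\text{for every integer }j.\label{J}
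\end{equation}
All coefficients in this subsection are those of the background.

Consider linearized conditions of maximal, spatially harmonic and Coulomb type (compare~\cite{AM}):
\begin{equation}
\chi_0v:=\Bigl(h^{ij}\delta K_{ij},\ \ D^j\delta h_{ij}-\frac12D_i(\tr\delta h),\ \ D^i\delta A_i\Bigr).
\end{equation}
Here $\delta K$ is computed from $v$ by (\ref{dpi}). The operator $\chi_0$ maps $\cP^j$ into $\cV^j:=W^{j-2}_{-\tau-1}\times W^{j-1}_{-\tau-1}\times W^{j-1}_{-\tau-1}$. Equations~(\ref{g1})--(\ref{g3}) give $\chi_0\Gamma=\mathbb{T}+\mathbb{S}$, where
\begin{equation}
\mathbb{T}\xi=\begin{pmatrix}\Delta N\\ \Delta X_i+2D^j(NK_{ij})-D_i(N\tr K)\\ \Delta\lambda+D^i(NE_i/\sqrt h+X^jF_{ji})\end{pmatrix},\quad
\mathbb{S}\xi=\begin{pmatrix}N\tr{\cal Q}+h^{ij}\Lie_XK_{ij}\\ {\rm Ric}_{ij}X^j\\0\end{pmatrix}
\end{equation}
and $\Delta:=D^iD_i$.

The operator $\mathbb{T}$ is triangular. Its diagonal entries are isomorphisms, because $2-d<1-\tau<0$; see property (c) in Appendix~\ref{a:map}. Hence $\mathbb{T}:\cX^j\to\cV^j$ is an isomorphism. The operator $\mathbb{S}$ maps $\cX^j$ into $\cV^{j+1}$ with a gain of $r^{-\tau}$ in decay, so it is compact as a map into $\cV^j$. Thus $\chi_0\Gamma$ is Fredholm of index zero for every $j$. An element of its kernel obeys $\xi=-\mathbb{T}^{-1}\mathbb{S}\xi$, and by iteration it lies in all the spaces $\cX^j$.

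The kernel may be nonzero, in which case we modify finitely many gauge conditions. Let $\xi_1,\dots,\xi_l$ be a basis of the kernel. By (U) the vectors $\Gamma\xi_I$ are linearly independent, so there are smooth $w_I$ of compact support with $\Omega(w_I,\Gamma\xi_{I'})=\delta_{II'}$. Since the index is zero, there are also smooth $f_1,\dots,f_l$ of compact support that span a complement of the range of $\chi_0\Gamma$ in $\cV^2$. Put
\begin{equation}
\chi v:=\chi_0v+\sum_If_I\,\Omega(w_I,v).
\end{equation}
Then $\chi\Gamma$ also has index zero, and its kernel again lies in all the $\cX^j$. If $\chi\Gamma\xi=0$, the choice of the $f_I$ forces both $\chi_0\Gamma\xi=0$ and $\Omega(w_I,\Gamma\xi)=0$ for all $I$. Hence $\xi=0$. So $\chi\Gamma:\cX^j\to\cV^j$ is an isomorphism for every $j$, and
\begin{equation}
J:=(\chi\Gamma)^{-1}\chi
\end{equation}
satisfies (\ref{J}). No condition on the signature of $\G$ has been used.

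\section{Canonical formalism without symmetry}\label{s:can}

Let $J$ be any operator satisfying (\ref{J}), and define
\begin{equation}
\cE^j:=\{u\in\cP^j:\ Lu=0,\ Ju=0\}.
\end{equation}
For the operator just constructed, these are the solutions of the linearized constraints in the gauge $\chi u=0$. Our main result is that they are exact canonical coordinates for the nonlinear theory. More precisely, every background has a neighbourhood $\cU$ in which the following statements hold.

\begin{itemize}
\item[(I)] There is a bounded affine isomorphism $z\mapsto(Z,\Pi;u)\in\cX^s\times\cY^s\times\cE^s$, sending $z_0$ to the origin, such that
\begin{equation}
\int_\Sigma P_q\cdot\delta q=\langle\delta Z,\Pi\rangle+\frac12\Omega(u,\delta u)+\delta\omega\label{Liou}
\end{equation}
for a function $\omega$. The form $\Omega$ is nondegenerate on $\cE^s$.

\item[(II)] There is an analytic map $\fh(Z,u)\in\cY^s$, vanishing to second order at the origin, such that $C=0$ is equivalent to
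\begin{equation}
\tilde C:=\Pi+\fh(Z,u)=0.
\end{equation}
After an invertible change $\eta\mapsto\tilde\eta$ of the multipliers, the action is
\begin{equation}
I=\int dt\Bigl[\langle\dot Z,\Pi\rangle+\frac12\Omega(u,\dot u)-\cH(Z,u)-\langle\tilde\eta,\tilde C\rangle\Bigr],\label{newaction}
\end{equation}
where $\cH$ is the value of $\cH_\infty$ on the constraint surface. The constraints $\tilde C$ Poisson commute with each other and with $\cH$ throughout $\cU$.

\item[(III)] At every solution $z\in\cU$ of the constraints, each $v\in\cP^{s-2}$ with $L_zv=0$ is uniquely the sum of a gauge vector $\Gamma_z\eta$, $\eta\in\cX^{s-2}$, and a vector with $\delta Z=0$. The null directions of $\Omega$ among such $v$ are exactly the gauge vectors.

\item[(IV)] Let $z(u)$ be the solution of the constraints with coordinates $Z=0$ and $u$. A $C^1$ curve $u(t)$ in $\cE^s$ solves the equations of motion of the reduced action
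\begin{equation}
I_{\rm red}=\int dt\Bigl[\frac12\Omega(u,\dot u)-\cH_{\rm red}(u)\Bigr],\qquad\cH_{\rm red}(u):=\cH(0,u),\label{red}
\end{equation}
if and only if $z(u(t))$ solves the full equations (\ref{Heq}) for some $\eta(t)\in\cX^{s-2}$. This $\eta(t)$ is unique, and $\cH_{\rm red}$ is real analytic.
\end{itemize}

We prove these statements in order.

\subsection{New canonical variables}

Define $B_0:\cY^j\to\cP^j$ as the symplectic adjoint of $J$:
\begin{equation}
\Omega(B_0\Pi,w)=\langle Jw,\Pi\rangle\qquad\text{for all }w\in\cP^{2-j}.\label{B0}
\end{equation}
It is bounded for every $j$. Taking $w=\Gamma\xi$ and using (\ref{Gamma}) gives $LB_0=1$. This is the step that replaces an elliptic equation for the metric. Taking $w=B_0\Pi'$ shows that $\langle JB_0\Pi',\Pi\rangle$ is antisymmetric in $\Pi$ and $\Pi'$. We set
\begin{equation}
B:=B_0-\frac12\Gamma JB_0,\qquad\hat Z:=J-\frac12JB_0L.
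\end{equation}
From $J\Gamma=1$, $LB_0=1$ and $L\Gamma=0$ we obtain
\begin{equation}
LB=1,\qquad\hat Z\Gamma=1,\qquad\hat ZB=0.\label{alg}
\end{equation}
The antisymmetry gives, for $j\ge1$, $\Pi\in\cY^j$ and $w\in\cP^j$,
\begin{equation}
\Omega(B\Pi,w)=\langle Jw,\Pi\rangle+\frac12\langle JB_0\Pi,Lw\rangle=\langle\hat Zw,\Pi\rangle.\label{BZ}
\end{equation}

For $w:=z-z_0$ we now define
\begin{equation}
Z:=\hat Zw,\qquad\Pi:=Lw,\qquad u:=w-\Gamma Z-B\Pi.
\end{equation}
By (\ref{alg}), $Lu=0$ and $\hat Zu=0$, so $u\in\cE^s$, and this decomposition of $w$ is unique. The same holds in every $\cP^j$. Equations~(\ref{Gamma}) and (\ref{BZ}) show that, for $j\ge1$,
\begin{equation}
\Omega(w,w')=\Omega(u,u')+\langle Z',\Pi\rangle-\langle Z,\Pi'\rangle.\label{split}
\end{equation}
This gives (\ref{Liou}) with $\omega=\int_\Sigma(P_{q}|_{z_0}+\frac12w_P)\cdot w_q-\frac12\langle Z,\Pi\rangle$.

If $u'\in\cE^{s-2}$ is $\Omega$-orthogonal to $\cE^s$, then by (\ref{split}) it is orthogonal to all of $\cP^s$, and so $u'=0$. This proves (I), with a slightly stronger form of nondegeneracy that we use below.

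\subsection{Abelian constraints}

At $z_0$ both $L_zB$ and $\hat Z\Gamma_z$ equal the identity. We shrink $\cU$ so that
\begin{equation}
\|L_zB-1\|\le\frac12\ \text{ on }\cY^s\text{ and }\cY^{s-2},\qquad\|\hat Z\Gamma_z-1\|\le\frac12\ \text{ on }\cX^{s-2}.\label{small}
\end{equation}
These operators are then invertible. By (\ref{Gamma}) and (\ref{BZ}) they are adjoint to each other:
\begin{equation}
\langle\eta,L_zB\Pi\rangle=\Omega(B\Pi,\Gamma_z\eta)=\langle\hat Z\Gamma_z\eta,\Pi\rangle.\label{adj}
\end{equation}

Take $\cU$ to be a product of balls in $Z$, $\Pi$ and $u$, with the balls in $Z$ and $u$ sufficiently small. By (\ref{small}) the map
\begin{equation}
\Pi\longmapsto\Pi-C(z_0+\Gamma Z+B\Pi+u)\label{iter}
\end{equation}
is a contraction of the ball in $\Pi$. Its unique fixed point defines $-\fh(Z,u)$, which is analytic by the implicit function theorem. Since $L\Gamma Z=Lu=0$, the expansion of $\fh$ starts at second order. Thus $C=0$ is equivalent to $\tilde C=0$.

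Let $\bar z:=z-B\tilde C$ be the solution of the constraints with the same $Z$ and $u$ as $z$, so that $\cH=\cH_\infty(\bar z)$. We integrate along the segment $z_\sigma:=\bar z+\sigma B\tilde C$ and use (\ref{dHinf}), (\ref{BZ}) and (\ref{adj}). The result is
\begin{equation}
\cH_\infty(z)+\langle\eta,C(z)\rangle=\cH+\langle\tilde\eta,\tilde C\rangle,\qquad\tilde\eta:=\int_0^1d\sigma\,\hat Z\Gamma_{z_\sigma}(\xi_\infty+\eta).
\end{equation}
The affine map $\eta\mapsto\tilde\eta$ is invertible by (\ref{small}). Together with (\ref{Liou}), this gives the action (\ref{newaction}).

Varying $C(\bar z)=0$ gives $\delta\tilde C=(L_{\bar z}B)^{-1}L_{\bar z}\delta z$. By (\ref{adj}), the Hamiltonian vector field of $\langle\tilde\eta,\tilde C\rangle$ with fixed $\tilde\eta$ is therefore $\Gamma_{\bar z}(\hat Z\Gamma_{\bar z})^{-1}\tilde\eta$. Similarly,
\[
\delta\cH=\Omega(\delta z,\Gamma_{\bar z}\xi_\infty)-\langle\hat Z\Gamma_{\bar z}\xi_\infty,\delta\tilde C\rangle,
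\]
so the Hamiltonian vector field of $\cH$ is $V(\bar z)$, where
\begin{equation}
V(z):=\Gamma_z\bigl(\xi_\infty+\eta(z)\bigr),\qquad\eta(z):=-(\hat Z\Gamma_z)^{-1}\hat Z\Gamma_z\xi_\infty.\label{V}
\end{equation}
Each Poisson bracket in (II) is thus of the form $\Omega(\Gamma_{\bar z}\xi,\Gamma_{\bar z}\eta)=\langle\eta,L_{\bar z}\Gamma_{\bar z}\xi\rangle$. This vanishes by (\ref{first}), and (II) is proved.

\subsection{Reduced action}

Let $C(z)=0$, and define
\[
{\cal S}_z:=\{v\in\cP^{s-2}:\ L_zv=0,\ \hat Zv=0\}.
\]
If $L_zv=0$, then $v-\Gamma_z\eta$ lies in ${\cal S}_z$ for exactly one $\eta$, namely $\eta=(\hat Z\Gamma_z)^{-1}\hat Zv$. The elements of ${\cal S}_z$ are
\begin{equation}
v=u_v-B(L_zB)^{-1}L_zu_v,\qquad u_v\in\cE^{s-2}.\label{Sz}
\end{equation}
So $v\mapsto u_v$ is a bijection, and by (\ref{split}) it preserves $\Omega$. Hence $\Omega$ is nondegenerate on ${\cal S}_z$. Gauge vectors are orthogonal to all solutions of $L_zv=0$, by (\ref{Gamma}). This proves (III).

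By (\ref{first}) and (\ref{V}), $V(z)$ lies in ${\cal S}_z$. At $z=z(u)$ we therefore have
\begin{equation}
\cH_{\rm red}'(u)v=\Omega(v,V)=\Omega(v,u_V)\qquad\text{for all }v\in\cE^s.\label{dHred}
\end{equation}
The equation of motion of (\ref{red}) is $\Omega(v,\dot u)=\cH_{\rm red}'(u)v$ for all such $v$. By nondegeneracy it is equivalent to $\dot u=u_V$. Both $\dot z$ and $V$ lie in ${\cal S}_z$, so by (\ref{Sz}) this is equivalent to $\dot z=V(z)$. Conversely, suppose that $z(u(t))$ solves (\ref{Heq}). Applying $\hat Z$ to that equation gives $\eta=\eta(z)$, and hence $\dot z=V(z)$. This proves (IV).

We note three consequences.

First, the solutions of the constraints in $\cU$ form an analytic manifold, the graph of $-\fh$. Every solution of $Lv=0$ in $\cP^s$ is tangent to a curve of exact solutions.

Second, (\ref{dHred}) shows that $u$ is a critical point of $\cH_{\rm red}$ if and only if $\Gamma_{z(u)}(\xi_\infty+\eta)=0$ for some $\eta$. The critical points are thus the data that admit a symmetry asymptotic to $\xi_\infty$. This is the Lovelock counterpart of Bartnik's characterization of stationary data~\cite{B05}.

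Third, the reduced Hamiltonian can be computed to any accuracy, since the iteration (\ref{iter}) converges geometrically. Its first terms do not involve $\fh$, because $\Omega(B\fh,V(z_0))=0$ by (\ref{BZ}). With $\cH_0:=\cH_\infty+\langle\eta(z_0),C\rangle$ we find
\begin{equation}
\cH_{\rm red}(u)=\cH_0(z_0)+\Omega(u,V(z_0))+\frac12\cH_0''(z_0)(u,u)+O(\|u\|^3).
\end{equation}
The quadratic Hamiltonian of linear perturbation theory is therefore the beginning of a convergent series.

\section{Application to Lovelock black holes}\label{s:bh}

\subsection{Regular slices}

For spherically symmetric data we write $h=\Lambda^2dx^2+R^2d\Omega_{n-2}^2$. The radial eigenvalue of $K$ is $\kappa$ and the angular one is $y/R$, so that $y$ is the variable used in~\cite{KMT}. With $\partial_\ell:=\Lambda^{-1}\partial_x$ and $a:=\partial_\ell R$, the angular and mixed sectional curvatures in $\hat\Rm$ are
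\begin{equation}
\varphi=\frac{1-a^2+y^2}{R^2},\qquad\mu=\frac{\kappa y-\partial_\ell a}R.
\end{equation}
The couplings appear through the polynomial
\begin{equation}
\Upsilon(\varphi):=\sum_p\tilde\alpha_{(p)}\varphi^p,\qquad\tilde\alpha_{(p)}:=\frac{(n-3)!}{(n-1-2p)!}\,\alpha_{(p)}.
\end{equation}
The vacuum constraints are~\cite{MWR}
\begin{equation}
(n-1)\Upsilon+2(\mu-\varphi)\Upsilon'=0,\qquad\Upsilon'\,(\partial_\ell y-\kappa a)=0.\label{sphC}
\end{equation}
They imply that the generalized Misner-Sharp mass
\begin{equation}
m=(n-2){\cal A}_{n-2}R^{n-1}\Upsilon(\varphi)
\end{equation}
is constant, where ${\cal A}_{n-2}$ is the area of the unit sphere. It equals the ADM mass of each end, since under our boundary condition the terms nonlinear in the fields do not contribute at infinity.

Split a symmetric tensor $k$ into its radial component $k_r$, its mixed part $k_\perp$ and its angular part $k_\parallel$. In Appendix~\ref{a:kin} we derive, for any spherical data,
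\begin{align}
\G(k,k)&=\Upsilon'\bigl(|k_\perp|^2-2k_r\tr k_\parallel\bigr)+U\bigl(|k_\parallel|^2-(\tr k_\parallel)^2\bigr),\label{Gsph}\\
U&:=\Upsilon'+\frac{2(\mu-\varphi)}{n-3}\Upsilon''.\label{U}
\end{align}
So $\G$ is nondegenerate exactly when $\Upsilon'\ne0$ and $U\ne0$. Both functions tend to $1$ at infinity. Eliminating $\mu$ by (\ref{sphC}), we find that a spherical vacuum slice is regular if and only if
\begin{equation}
\Upsilon'>0\qquad\text{and}\qquad(n-3)\Upsilon'^2>(n-1)\Upsilon\Upsilon''\label{ghost}
\end{equation}
along it. For $T:=R^{n-3}\Upsilon'$ these conditions read $T>0$ and $dT/dR>0$, which is the criterion of Takahashi and Soda~\cite{TS} for the absence of ghosts.

Consider a black hole with a nondegenerate outer horizon at $R=r_h$. Take any smooth spherical spacelike slice that joins the two infinities and has constant Killing time far out on each end. It satisfies our boundary condition, and it meets every radius $R\ge r_h$. Any value of the Killing time difference can be reached by such a slice through the bifurcation sphere, on which $R\ge r_h$. Hence all points $(m,p_m)$ of a given mass are represented by backgrounds if and only if (\ref{ghost}) holds for $0\le\varphi\le r_h^{-2}$.

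This is true of all sufficiently large black holes in any theory. If the roots $\varphi_i$ of $\Upsilon$ are all real, the second inequality in (\ref{ghost}) follows from the first. Indeed, let $\Upsilon$ have degree $\bar p$, with $2\le\bar p\le(n-1)/2$. The root $\varphi=0$ is simple, so the roots are not all equal, and wherever $\Upsilon\ne0$ the Cauchy-Schwarz inequality gives
\begin{equation}
\Upsilon'^2-\Upsilon\Upsilon''=\Upsilon^2\sum_i(\varphi-\varphi_i)^{-2}>\frac{\Upsilon'^2}{\bar p}\ge\frac{2\Upsilon'^2}{n-1}.
\end{equation}
In particular, in Gauss-Bonnet gravity with $\alpha_{(2)}>0$, every spherical slice of every black hole of positive mass is regular.

The condition can fail in other theories. For $n=7$ and $\Upsilon=\varphi+\tilde\alpha_{(3)}\varphi^3$ with $\tilde\alpha_{(3)}>0$, it becomes $r_h^4>3\tilde\alpha_{(3)}$. This restriction is invisible in the spherically symmetric theory, whose Legendre transformation involves only $\Upsilon'$.

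We can also see why the usual approach to the constraints is not sufficient. In Gauss-Bonnet gravity, (\ref{H}) and (\ref{pi}) show that at fixed $\pi$ the second derivatives of $\delta h$ enter $\delta H$ as
\[
-\sqrt h\,\bigl[(1+2\alpha_{(2)}\hat\Rm-4\alpha_{(2)}K^2)\,\delta\Rm\bigr].
\]
For a radial covector the symbol is proportional to $(\Upsilon'-4\tilde\alpha_{(2)}y^2/R^2)\tr\delta h_\parallel$. One can make $|y|$ arbitrarily large at a given $R$ by boosting the slice. For $\alpha_{(2)}>0$ there are therefore regular slices on which this symbol vanishes somewhere. On them $H=0$ is not an elliptic equation for any component of the metric, but Section~\ref{s:can} still applies.

\subsection{Misner-Sharp mass as one of the canonical variables}

Let $z_0$ be one of the regular two-ended slices above, in the vacuum theory. Let $\xi_\infty$ be spherically symmetric, with lapses $N_\pm$ and zero shift. We take $\mathring h$ and $r$ to be invariant under $O(n-1)$, and replace $J$ by its average over this group. The average still satisfies (\ref{J}), and the whole construction of Section~\ref{s:can} is then equivariant.

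Averaging splits $\cE^s=\cE_0\oplus\cE_\perp$ into the invariant vectors and the vectors of zero average. The two summands are $\Omega$-orthogonal, so $\Omega$ is nondegenerate on each. The solution $z(u)$ is spherically symmetric exactly when $u_\perp=0$, and then $M_+=M_-=m$.

We claim that $\cE_0$ is two-dimensional and that $\delta m$ does not vanish identically on it. Appendix~\ref{a:birk} shows that the vectors of $\cE_0$ with $\delta m=0$ span at most two dimensions. So $\dim\cE_0\le3$, and since $\cE_0$ is symplectic, $\dim\cE_0\le2$. Suppose now that $\delta m=0$ on all of $\cE_0$. By invariance, $u=0$ would be a critical point of $M_+$ on $\cE^s$. Then (\ref{dHred}) would give a smooth solution of $\Gamma\xi=0$ with $N_+=1$ that decays on the other end, contradicting (U). This proves the claim.

Near the origin of $\cE_0$ we can therefore use $m$ as a coordinate, and choose an analytic function $p_m$ such that $\Omega=\delta p_m\wedge\delta m$. Up to a total derivative, the reduced action (\ref{red}) becomes
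\begin{equation}
I_{\rm red}=\int dt\Bigl[p_m\dot m+\frac12\Omega(u_\perp,\dot u_\perp)-N_+M_+-N_-M_-\Bigr].\label{final}
\end{equation}
The masses are analytic functions of $(m,p_m,u_\perp)$, and
\begin{equation}
M_\pm=m+O(\|u_\perp\|^2).
\end{equation}
There is no linear term, because an invariant linear functional vanishes on $\cE_\perp$.

Setting $u_\perp=0$ gives (\ref{KMTaction}). For $u_\perp\ne0$ the action (\ref{final}) is still exact. It contains all the nonspherical modes, together with their interactions and their backreaction on the black hole.

\section{Conclusions}\label{s:con}

We have reduced Lovelock gravity, with or without a charged scalar field, to its physical degrees of freedom near an arbitrary regular asymptotically flat solution of the constraints. No symmetry and no smallness of the couplings were required. The constraints take the abelian form $\Pi+\fh=0$, the symplectic form is constant, and the reduced Hamiltonian is an analytic function given by the ADM charges. For spherical black holes, regularity is the absence of ghosts, and the canonical pair of~\cite{KMT} becomes part of the complete set of canonical coordinates in (\ref{final}).

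The result has some limitations. It is local in phase space, and outside the spherical vacuum sector the Hamiltonian is given by a convergent iteration and not in closed form. We have shown that the gauge $Z=0$ is transverse to the gauge directions at every point, but not that each nearby spacetime can be brought into it by a finite transformation. Statement (IV) is an equivalence between two sets of equations and does not assert that their initial value problem is well posed, which depends on further hyperbolicity conditions~\cite{RTW}. Finally, we have not treated anti-de Sitter asymptotics, or the case $n=4$, where the theory is general relativity and parity conditions are needed at infinity.

\appendix

\section{Derivations}

\subsection{Generators (\ref{g1})--(\ref{g3}) and the first-class property}\label{a:gen}

Let $z$ be smooth. The identities to be proved are local and linear in $\xi$, so we may assume $N>0$. Equations~(\ref{g1}) and (\ref{g3}) are the Hamilton equations for $h$ and $A$, and they restate the definitions of the momenta.

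Because $z$ is regular, we can choose spacetime fields with multipliers $\xi$ whose canonical data at $t=0$ are $z$, with time derivative $\Gamma_z\xi$. The Hamilton equations for the momenta then say that, at $t=0$, the scalar equation and the spatial components of the Lovelock and Maxwell equations hold.

Use an orthonormal frame whose time direction is normal to $\Sigma$, and put ${\cal T}_i{}^j:={\cal R}_{0i}{}^{0j}$. In the Lovelock tensor
\[
{\cal G}^\mu{}_\nu=-\sum_p\frac{\alpha_{(p)}}{2^{p+1}}\,\delta^{\mu\mu_1\nu_1\cdots\mu_p\nu_p}_{\nu\rho_1\sigma_1\cdots\rho_p\sigma_p}{\cal R}_{\mu_1\nu_1}{}^{\rho_1\sigma_1}\cdots{\cal R}_{\mu_p\nu_p}{}^{\rho_p\sigma_p}
\]
the index $0$ occurs at most once in each row of the Kronecker symbol. Hence
\begin{equation}
k^{ij}{\cal G}_{ij}=\G(k,{\cal T})-\frac12[\Phi(\hat\Rm)k]+\bigl(\text{terms quadratic in }D_{[i}K_{j]l}\bigr),
\end{equation}
where the last terms have coefficients polynomial in $\hat\Rm$. Since $\G$ is invertible, the spatial field equations determine ${\cal T}$ in terms of $z$ alone. The Ricci equation
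\begin{equation}
\dot K_{ij}=D_iD_jN+N(K_{il}K^l{}_j+{\cal T}_{ij})+\Lie_XK_{ij}
\end{equation}
then gives (\ref{g2}), with ${\cal Q}_{ij}=K_{il}K^l{}_j+{\cal T}_{ij}$. At the background each term of ${\cal Q}$ contains the spatial curvature, or two factors of weight $-\tau-1$. This gives the stated decay.

Next, apply the contracted Bianchi identity and the identity for charge conservation to the same spacetime fields. At $t=0$ they express the time derivative of the constraints as a homogeneous linear combination of the constraints and their first spatial derivatives. That is,
\begin{equation}
L_z\Gamma_z\xi={\cal B}_{z,\xi}\,C(z),
\end{equation}
where ${\cal B}_{z,\xi}$ is a first-order linear operator whose coefficients depend continuously on $z$. For smooth $\xi$, both sides are continuous in $z\in\cU$ as distributions. Smooth $z$ are dense, so the identity holds on $\cU$. Equation~(\ref{first}) follows, since smooth $\eta$ of compact support are dense in $\cX^{s-2}$.

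\subsection{Kinetic form (\ref{Gsph})}\label{a:kin}

Let $\mathsf e$ and $\mathsf g$ be the projectors onto the radial and angular directions, and let $\nu:=n-2$. Inside brackets we have $\mathsf e^2=0$ and $\hat\Rm=\varphi\,\mathsf g^2+2\mu\,\mathsf e\mathsf g$, so
\begin{equation}
\Phi'(\hat\Rm)=\sum_pp\,\alpha_{(p)}\bigl\{\varphi^{p-1}\mathsf g^{2p-2}+2(p-1)\mu\varphi^{p-2}\,\mathsf e\,\mathsf g^{2p-3}\bigr\}.
\end{equation}
Each factor $\mathsf g$ selects an angular direction not already used. The only nonzero brackets are therefore
\begin{align}
[\mathsf g^l\mathsf e\,k_\parallel]&=\frac{(\nu-1)!}{(\nu-1-l)!}\tr k_\parallel,\qquad[\mathsf g^lk_\perp^2]=-\frac{(\nu-1)!}{(\nu-1-l)!}|k_\perp|^2,\\
[\mathsf g^lk_\parallel^2]&=[\mathsf e\,\mathsf g^lk_\parallel^2]=\frac{(\nu-2)!}{(\nu-2-l)!}\bigl\{(\tr k_\parallel)^2-|k_\parallel|^2\bigr\}.
\end{align}
The first line produces the coefficient $\sum_pp\,\tilde\alpha_{(p)}\varphi^{p-1}=\Upsilon'$. The second produces
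\begin{equation}
\frac1{\nu-1}\sum_pp\,\tilde\alpha_{(p)}\bigl\{(\nu+1-2p)\varphi^{p-1}+2(p-1)\mu\varphi^{p-2}\bigr\},
\end{equation}
which equals (\ref{U}). The form (\ref{Gsph}) is proportional to $\Upsilon'$ on mixed tensors and to $U$ on trace-free angular tensors. On the pair $(k_r,\tr k_\parallel)$ its determinant is $-\Upsilon'^2$.

\subsection{Linearized Birkhoff theorem}\label{a:birk}

Since $\Upsilon'\ne0$, the constraints (\ref{sphC}) form the system
\begin{equation}
\partial_\ell R=a,\qquad\partial_\ell a=\kappa y-R\mu,\qquad\partial_\ell y=\kappa a,\qquad\mu=\varphi-\frac{(n-1)\Upsilon}{2\Upsilon'}\label{ode}
\end{equation}
for $(R,a,y)$, with $\Lambda$ and $\kappa$ as free functions. Consider a spherical multiplier with lapse $N$ and shift $X\partial_\ell$. The radial field equation gives $\mu$ as the angular eigenvalue of ${\cal T}$, so (\ref{g1}) and (\ref{g2}) become
\begin{align}
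\delta\ln\Lambda&=N\kappa+\partial_\ell X,&\delta\kappa&=\partial_\ell^2N+({\cal Q}^x{}_x-2\kappa^2)N+X\partial_\ell\kappa,\label{b1}\\
\delta R&=Ny+Xa,&\delta y&=a\,\partial_\ell N+R\mu N+X\partial_\ell y.\label{b2}
\end{align}
Such a variation has $\delta\varphi=2(\mu-\varphi)\delta R/R$, and hence $\delta m=0$ by (\ref{sphC}).

Let $v\in\cE_0$ have $\delta m=0$. Pick a point far out on one end, where $y=\kappa=0$ and $a\ne0$. Choose $N$, $\partial_\ell N$ and $X$ there so that (\ref{b2}) reproduces the values of $\delta R$ and $\delta y$ in $v$. Then solve the linear ordinary differential equations (\ref{b1}) for $\xi=(N,X)$ along the whole slice.

The difference $v-\Gamma\xi$ solves the linearization of (\ref{ode}) with $\delta\Lambda=\delta\kappa=0$. At the chosen point it has $\delta R=\delta y=\delta m=0$, and therefore also $\delta a=0$, because $\partial m/\partial a\ne0$. By uniqueness, $v=\Gamma\xi$.

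Far out on either end, (\ref{b2}) reads $X=\delta R/a$ and $\partial_\ell(N/a)=\delta y/a^2$. Here $\delta R\in W^s_{1-\tau}$, $\delta y\in W^{s-2}_{-\tau}$ and $a=\pm1+O(r^{2-d})$. As $\tau>1$, the lapse tends to constants $N_\pm$, and the inequality (\ref{Hardy}) below shows that $\xi=\xi_\infty+\eta$ with $\eta\in\cX^{s-1}$. We may choose $\xi_\infty$ linear in $N_\pm$. Now $Jv=0$ gives $\eta=-J\Gamma\xi_\infty$, so that
\begin{equation}
v=(1-\Gamma J)\Gamma\xi_\infty.
\end{equation}
Thus $v$ is determined linearly by the two numbers $N_\pm$.

\section{Boundary condition at spacelike infinity}

\subsection{Mapping properties}\label{a:map}

We use three standard properties of weighted Sobolev spaces~\cite{CBC,B86}. For negative $j$ they follow by duality.
\begin{itemize}
\item[(a)] Smooth fields of compact support are dense, and differentiation maps $W^j_\beta$ into $W^{j-1}_{\beta-1}$. The inclusion $W^j_\beta\subset W^{j'}_{\beta'}$ holds for $j\ge j'$ and $\beta\le\beta'$, and is compact if both inequalities are strict.
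\item[(b)] For $l>d/2$, fields in $W^l_\alpha$ are $O(r^\alpha)$, and multiplication $W^l_\alpha\times W^j_\beta\to W^j_{\alpha+\beta}$ is bounded for $|j|\le l$.
\item[(c)] For $2-d<\beta<0$, the background Laplacian on functions or on vector fields is an isomorphism $W^j_\beta\to W^{j-2}_{\beta-2}$.
\end{itemize}
Property (c) is usually stated for $j\ge2$. The operator is then Fredholm, and the maximum principle applied to the squared norm excludes decaying solutions for it and for its adjoint. The adjoint acts at the weight $2-d-\beta$, which lies in the same interval. Duality therefore gives (c) for $j\le0$, and interpolation gives it for $j=1$.

By (b), Eq.~(\ref{pi}) defines an analytic map $(h,K)\mapsto(h,\pi)$, with $h-\mathring h\in W^s_{-\tau}$ and $K,\pi\in W^{s-2}_{-\tau-1}$. Its derivative (\ref{dpi}) is triangular. At the background $\G$ is invertible everywhere and tends to the DeWitt metric at infinity, so this derivative is an isomorphism. By the inverse function theorem $K$ is an analytic function of $z\in\cU$. By (b) again, so is $C\in\cY^s$.

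Each component of $L_zv$ is a sum of terms $c\,v'$, where $v'$ is one of $\delta q$, $\partial\delta q$, $\partial^2\delta q$ and $\delta P_q$. In $\delta H_i$ and $\delta H_A$ there are also terms $\partial(c\,v')$. For $v\in\cP^j$ each $v'$ has at least $j-2$ derivatives. Each coefficient $c$ is a fixed smooth tensor, constant on the ends, plus a decaying part with $s-2$ derivatives that depends analytically on $z$.

On the ends the constant parts make up the flat operator
\begin{equation}
\mathring Lv=\bigl(\partial_i\partial_i\delta h_{jj}-\partial_i\partial_j\delta h_{ij},\ -2\partial_j\delta\pi^{ij},\ -\partial_i\delta E^i\bigr).
\end{equation}
Every other term has total weight at most $-2\tau-2$, except for the charge term in (\ref{HA}), which has weight $-2\tau-1=-d$. Since $\tau>1$, these weights are below $-\tau-2$. Property (b) now gives (\ref{Lz}) for $|j-2|\le s-2$, and for all $j$ at the background.

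On each end, $\xi_\infty\cdot C+\partial_i\mathbb{U}^i$ contains no linear terms. It is a sum of products of at least two decaying factors, of total weight at most $-d$. These are integrable by the Cauchy-Schwarz inequality. Hence the limit (\ref{Hinf}) exists and is analytic in $z$.

For $v$ of compact support, the derivative of (\ref{Hinf}) is $\int\xi_\infty\cdot L_zv$. On the ends the flat operator and the other divergences drop out of this integral, because $\xi_\infty$ is constant there. What remains pairs $W^{s-2}$ with $W^{2-s}$ at total weight at most $-d$, and so it is bounded on $\cP^{4-s}$. By duality $\Gamma_z\xi_\infty\in\cP^{s-2}$, with continuous dependence on $z$, and (\ref{dHinf}) follows by density. At the background $\Gamma\xi_\infty$ lies in every $\cP^j$.

\subsection{Absence of decaying symmetries}\label{a:kid}

We prove (U), following the familiar argument from general relativity~\cite{COM,B05}. If $\Gamma\xi=0$, then (\ref{g1})--(\ref{g3}) vanish. Differentiating (\ref{g1}) and permuting indices, we obtain the closed system
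\begin{align}
D_iD_jN&=-N{\cal Q}_{ij}-\Lie_XK_{ij},\nonumber\\
D_iD_jX_l&=({\rm Riem}*X)_{ijl}-D_i(NK_{jl})-D_j(NK_{il})+D_l(NK_{ij}),\label{closed}\\
\partial_i\lambda&=-NE_i/\sqrt h-X^jF_{ji},\nonumber
\end{align}
where $*$ denotes a contraction. In Cartesian coordinates on the given end this implies
\begin{equation}
|\partial^2N|+|\partial^2X|+r^{-1}|\partial\lambda|\le c\,r^{-\tau}\bigl(r^{-2}|\xi|+r^{-1}|\partial N|+r^{-1}|\partial X|\bigr).\label{pt}
\end{equation}
For $\beta<0$ and $f\in W^1_\beta$, radial integration by parts gives the Hardy inequality
\begin{equation}
\int_{r>r_0}r^{-2\beta-d}f^2\le\frac1{\beta^2}\int_{r>r_0}r^{2-2\beta-d}(\partial_rf)^2,\label{Hardy}
\end{equation}
because the boundary term at $r_0$ has the favourable sign.

Let ${\cal N}$ be the $W^0_{-\tau-1}$ norm of the left-hand side of (\ref{pt}) over $r>r_0$. It is finite by assumption. Using (\ref{Hardy}) with $\beta=1-\tau$ and $\beta=-\tau$ on the right-hand side gives ${\cal N}\le c'r_0^{-\tau}{\cal N}$, with $c'$ independent of $r_0$. For large $r_0$ we conclude that ${\cal N}=0$, and then (\ref{Hardy}) gives $\xi=0$ for $r>r_0$.

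Along any curve, (\ref{closed}) is a homogeneous linear system of ordinary differential equations for $(N,DN,X,DX,\lambda)$. Since $\Sigma$ is connected, $\xi$ vanishes everywhere.

\end{document}
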